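\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage[matrix,arrow]{xy}
\title[Contact Cohomology from a Kappa Class]
{Contact Cohomology of the Projective Plane\\ from a Kappa Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Contact cohomology, stable lift, kappa class, characteristic number, quantum cohomology.}
\subjclass[2020]{Primary 14N35, 14N10. Secondary 14C17.}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}

\newcommand{\q}{\mathbf Q}
\newcommand{\pl}{{\mathbf P^1}}
\newcommand{\pp}{{\mathbf P^2}}
\newcommand{\ap}{A^*(\pp)}
\newcommand{\ai}{A^*(I)}
\newcommand{\apt}{\ap[[T]]}
\newcommand{\hd}{\check h}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}
\begin{abstract}
We give a short proof that the contact product of Ernstr\"om and Kennedy is associative. A dimension count identifies it with the three-point quantum product twisted by the exponential of a kappa class, and associativity then follows from the usual relation among four points.
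\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

In this paper we give a new proof of the main theorem of Ernstr\"om and Kennedy \cite{EK2}, according to which their \emph{contact product} makes $\apt$ a commutative associative ring with identity. The product depends on a class $\delta$ on the variety $I$ of flags in the plane. Its structure constants are built from the characteristic numbers
\begin{align*}
N_d(a,b,c)=&\text{ the number of rational curves of degree $d$ in $\pp$ satisfying $a$ point,}\\
&\text{ $b$ tangency and $c$ flag conditions, all general, with $a+b+2c=3d-1$.}
\end{align*}

The definition uses the stack of stable lifts, a compactification of the space of immersions $\pl\to\pp$ by stable maps to $I$. The proof in \cite{EK2} takes from \cite{EK1} a classification of the relevant boundary divisors of this stack, with their multiplicities, and examines the types one at a time. We shall not need to identify any of these divisors. In section \ref{lifts} we show that a marking which carries $\delta$ may be erased, at the cost of multiplying by a class $\kappa$ that comes from the ordinary stack of stable maps to $\pp$. The reason is that a stable map has finitely many critical values, and an immersion has none. The contact product thus becomes the three-point product (\ref{twisted}), whose associativity we check beforehand, in section \ref{tqp}, by the adjunction formula at a node. Section \ref{cp} assembles the proof, and section \ref{rel} recovers the resulting relation among the characteristic numbers.

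The closest earlier work is that of Kock \cite{Kock}, who constructs an associative tangency product for every nonsingular projective variety and remarks that for the plane it is equivalent to the contact product. Colley and Kennedy \cite{CK} give a basis-free version and extend it to higher order. These proofs use modified psi classes, which acquire correction terms, the diagonal classes, on the boundary. The corrections are expanded, moved to the node and summed over all distributions of the markings, and components of degree zero are treated separately. To pass from there to stable lifts one can appeal to the enumerative interpretation of the invariants on each side \cite{EK1}, \cite{GKP}. Our argument treats only the plane, but it needs no psi classes, diagonal classes, sums over markings or transversality theorems, and it handles all degrees at once.

Several ingredients are borrowed. The factor $\exp(2Tb)$ in (\ref{twisted}) is Kock's deformed metric, written as in \cite{CK}, and Kock also interprets the cup product as a term of degree zero. That exponentials of kappa classes deform quantum cohomology is due to Kabanov and Kimura \cite{KK1}, \cite{KK2}. Up to a rescaling, Proposition \ref{assoc} is a case of their result, although we prove it in full. The expression of tangency to a line by a divisor class on the space of stable maps goes back to Pandharipande \cite{Pandharipande} and Vakil \cite{Vakil}, and boundary loci are already discarded for reasons of dimension in \cite{EK1}. What appears to be new is the direct comparison in Lemma \ref{erase}, and the proof to which it leads. From \cite{EK1} and \cite{EK2} this proof takes only definitions.

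\section{Pushing forward and pulling back}
\label{ppf}

The ground field is algebraically closed of characteristic zero. Stacks are Deligne--Mumford stacks of finite type, and $A_*$ denotes Chow groups with rational coefficients \cite{Fulton}, \cite{Vistoli}. On a nonsingular variety we identify $A_*$ with the Chow ring $A^*$. Besides the projection formula we use the following standard fact \cite[Proposition 1.7]{Fulton}, \cite[Lemma 3.9]{Vistoli}. In a fiber square
$$
\xymatrix{
X_1\times_X X_2 \ar[r]^-{q_2} \ar[d]_{q_1} & X_2 \ar[d]^{g_2}\\
X_1 \ar[r]^{g_1} & X}
$$
with $g_1$ proper and $g_2$ flat, we have
\begin{equation}
\label{pushpull}
q_{2*}q_1^*z=g_2^*g_{1*}z \qquad (z\in A_*X_1).
\end{equation}

Every evaluation map below is flat. Indeed it is flat over a dense open subset of its target, and it is equivariant for the group $PGL_3$, which acts transitively on that target.

\section{The twisted quantum product}
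\label{tqp}

Write $M_n(d)$ for the stack $\overline M_{0,n}(\pp,d)$ of stable maps and $v_1,\dots,v_n$ for its evaluation maps. We recall three standard facts \cite{BM}, \cite{FP}, \cite{Kontsevich}. The stack is nonsingular, proper and irreducible, of dimension $3d-1+n$. The forgetful morphism $M_4(d)\to M_3(d)$, with the map $v_4$, is the universal family. Finally, let $D(12\mid34)$ and $D(23\mid14)$ be the linearly equivalent divisors on $M_4(d)$ obtained by pulling back the indicated boundary points of $\overline M_{0,4}\cong\pl$. Then gluing of curves gives an equality of cycles
\begin{equation}
\label{boundary}
[D(12\mid34)]=\sum_{\substack{d_1+d_2=d\\ d_1,d_2\geq0}}
[M_3(d_1)\times_{\pp}M_3(d_2)].
\end{equation}
Here we glue marking $3$ of the first curve to marking $1$ of the second, and number the four remaining markings in order.

Fix classes $a,b\in\ap$. A family of stable maps, given by $\pi\colon C\to S$ and $\mu\colon C\to\pp$, determines an operator $\kappa$ on $A_*S$:
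\begin{equation}
\label{kappa}
\kappa\cap z=\pi_*\bigl((\mu^*a+\mu^*b\cup c_1(\omega_\pi))\cap\pi^*z\bigr),
\end{equation}
where $\omega_\pi$ is the relative dualizing sheaf. We use the same letter for the operator of any family obtained by base change. By (\ref{pushpull}) and the projection formula, $\kappa$ commutes with proper pushforward, flat pullback and Chern classes. The operators of two families over $S$ also commute with each other, since either composite is computed on the fiber product of the two curves.

\begin{lem}
\label{node}
Suppose that $C$ is obtained by gluing families $C'$ and $C''$ along a marking $\sigma$ of each. Let $\kappa'$ and $\kappa''$ be their operators, and put $g=\mu\circ\sigma$. Then
$$
\kappa=\kappa'+\kappa''+2g^*b.
$$
\end{lem}

\begin{proof}
The cycle $\pi^*z$ is the sum of the pullbacks of $z$ to $C'$ and to $C''$. The restriction of $\omega_\pi$ to $C'$ is $\omega_{C'/S}(\sigma)$, so the first summand contributes $(\kappa'+g^*b)\cap z$ to (\ref{kappa}). The second likewise contributes $(\kappa''+g^*b)\cap z$.
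\end{proof}

For $\alpha,\beta\in\ap$ define the \emph{twisted quantum product} $\alpha\diamond\beta=\sum_{d\geq0}\alpha\diamond_d\beta$, where
\begin{equation}
\label{twisted}
\alpha\diamond_d\beta=\exp(2Tb)\cup
v_{3*}\bigl(v_1^*\alpha\cup v_2^*\beta\cup\exp(T\kappa)\cap[M_3(d)]\bigr).
\end{equation}
The operator $\kappa$ lowers dimension by at most two, so the term containing $\kappa^m$ vanishes when $3d>2m+4$. Hence each power of $T$ receives finitely many contributions, and $\diamond$ extends to a $\q[[T]]$-bilinear product on $\apt$.

The universal curve over $M_3(0)=\pp$ is $\pl\times\pp$, with $\mu=\pi$. There $\kappa=-2b$, and therefore
\begin{equation}
\label{zero}
\alpha\diamond_0\beta=\alpha\cup\beta.
\end{equation}

\begin{prop}
\label{assoc}
The product $\diamond$ is commutative and associative.
\end{prop}

\begin{proof}
Exchanging the first two markings gives commutativity. For $\alpha,\beta,\gamma\in\ap$ and a divisor $D$ on $M_4(d)$, put
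$$
F(D)=\exp(2Tb)\cup v_{4*}\bigl(v_1^*\alpha\cup v_2^*\beta\cup v_3^*\gamma
\cup\exp(T\kappa)\cap[D]\bigr).
$$
Take $D=M_3(d_1)\times_\pp M_3(d_2)$, with projections $q_1$ and $q_2$. On the first factor consider
$$
z=v_1^*\alpha\cup v_2^*\beta\cup v_3^*\exp(2Tb)\cup\exp(T\kappa)\cap[M_3(d_1)],
$$
so that $v_{3*}z=\alpha\diamond_{d_1}\beta$. By Lemma \ref{node}, on $D$ we have
$$
\exp(T\kappa)=\exp(T\kappa')\cup g^*\exp(2Tb)\cup\exp(T\kappa'').
$$
Using this and then (\ref{pushpull}), we obtain
\begin{align*}
F(D)&=\exp(2Tb)\cup v_{3*}q_{2*}\bigl(q_2^*v_2^*\gamma\cup\exp(T\kappa'')\cap q_1^*z\bigr)\\
&=\exp(2Tb)\cup v_{3*}\bigl(v_2^*\gamma\cup\exp(T\kappa)\cap v_1^*v_{3*}z\bigr)\\
&=(\alpha\diamond_{d_1}\beta)\diamond_{d_2}\gamma.
\end{align*}
By (\ref{boundary}), the sum of $F(D(12\mid34))$ over all $d$ is $(\alpha\diamond\beta)\diamond\gamma$. In the same way the sum of $F(D(23\mid14))$ is $(\beta\diamond\gamma)\diamond\alpha=\alpha\diamond(\beta\diamond\gamma)$. The two sums agree because the divisors are linearly equivalent.
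\end{proof}

\section{Stable lifts and double covers}
\label{lifts}

Let $p\colon I\to\pp$ be the bundle of tangent directions of the plane, with tautological line bundle $\calO(-1)\subset p^*T_\pp$, and put $\xi=c_1(\calO(1))$. We regard $\ap$ as a subring of $\ai$ by means of $p^*$. Fix $\delta\in\ai$. It can be written uniquely as
$$
\delta=a+b\cup\xi \qquad (a,b\in\ap),
$$
and then $b=p_*\delta$. From now on $\kappa$ and $\diamond$ are formed with these two classes.

An immersion $\pl\to\pp$ of degree $d>0$ lifts to $I$ by sending each point to its tangent direction. The \emph{stack of stable lifts} $L_n(d)$, written $\overline M^1_{0,n}(\pp,d)$ in \cite{EK2}, is the closure of the locus of lifts of $n$-pointed immersions in the stack of stable maps to $I$. Since the immersions form a dense open substack of $M_n(d)$, the stack $L_n(d)$ is integral, and composition with $p$, followed by stabilization, is a proper birational morphism $L_n(d)\to M_n(d)$. Let $e_1,\dots,e_n\colon L_n(d)\to I$ be the evaluation maps. For $n\geq3$, retaining only the first three markings gives a morphism $L_n(d)\to M_3(d)$. On $L_n(d)$, the letter $\kappa$ refers to the family pulled back by this morphism.

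\begin{lem}
\label{erase}
Let $n\geq3$, and let $\varphi\colon L_{n+1}(d)\to L_n(d)$ forget the last marking. Then
$$
\varphi_*\bigl(e_{n+1}^*\delta\cap[L_{n+1}(d)]\bigr)=\kappa\cap[L_n(d)].
$$
\end{lem}

\begin{proof}
Write $L=L_n(d)$, $L'=L_{n+1}(d)$ and $e=e_{n+1}$. Let
$$
C=L\times_{M_3(d)}M_4(d)
$$
be the family defining $\kappa$, with its maps $\pi\colon C\to L$ and $\mu\colon C\to\pp$. It is integral, being flat over $L$ with general fiber $\pl$. Retaining the markings $1,2,3,n+1$ gives a morphism $L'\to M_4(d)$, and hence a morphism $\rho\colon L'\to C$ with $\pi\rho=\varphi$ and $\mu\rho=pe$. It is birational, because on each side a dense open substack parametrizes immersions with $n+1$ distinct points. Thus $\rho_*[L']=\pi^*[L]$, and by the projection formula the two sides of the asserted equation differ by
\begin{equation}
\label{error}
\varphi_*\bigl(e^*b\cup(e^*\xi-\rho^*c_1(\omega_\pi))\cap[L']\bigr).
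\end{equation}

Let $\Sigma\subset C$ be the closed set of critical points: the nodes of the fibers, and the points at which the derivative of $\mu$ along the fiber vanishes. Outside $\Sigma$ this derivative embeds $\omega_\pi^{-1}$ as a subbundle of $\mu^*T_\pp$. It therefore defines a morphism $\tau\colon C\setminus\Sigma\to I$ with $\tau^*\calO(1)\cong\omega_\pi$. The morphisms $e$ and $\tau\rho$ agree on lifts of immersions, hence on all of $L'\setminus\rho^{-1}\Sigma$. So $e^*\calO(1)\otimes\rho^*\omega_\pi^{-1}$ is trivial on that open substack. The divisor $Z$ of a trivializing section is a cycle of dimension $\dim L$, supported on $\rho^{-1}\Sigma$, and (\ref{error}) equals $\varphi_*(e^*b\cap Z)$.

Now consider
$$
\theta=(\varphi,pe)\colon L'\to L\times\pp.
$$
It carries the support of $Z$ into the set $(\pi,\mu)(\Sigma)$ of critical values. This set has finite fibers over $L$, since each component of a fiber of $\pi$ is either contracted by $\mu$ or has finitely many critical points. It is empty over the dense open locus of immersions. Its dimension is therefore less than $\dim L$, and $\theta_*Z=0$. Consequently
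$$
\varphi_*(e^*b\cap Z)=\pr_{1*}(\pr_2^*b\cap\theta_*Z)=0,
$$
as required.
\end{proof}

The definition of the contact product involves one more stack. Consider the double covers of fibers of $p$ by $\pl$, with $n$ markings and with two further markings at the ramification points. Let $B_n$ be the closure of their locus in the stack of stable maps to $I$; it is written $\overline M_{0,n,2}(I,(0,2))$ in \cite{EK2}. A cover is determined by its two branch points, so $B_n$ is integral of dimension $n+4$. Let $f_\star$ and $k$ be evaluation at the ramification points, and $f_1,\dots,f_n$ evaluation at the other markings.

\begin{lem}
\label{covers}
For every $x\in\ai$,
$$
2\,k_*\Bigl(f_\star^*x\cup\bigcup_{t=1}^nf_t^*\delta\cap[B_n]\Bigr)=(2b)^n\cup p_*x.
$$
\end{lem}

\begin{proof}
The evaluation maps define a morphism from $B_n$ to the product $I\times_\pp\dots\times_\pp I$ of $n+2$ factors, which also has dimension $n+4$. A general point of the target determines the cover and leaves two choices for each of the $n$ other markings. The fiber over it is the stack quotient of these $2^n$ choices by the covering involution, so the morphism has degree $2^n/2$. Now project to the factor corresponding to $k$, removing the other factors one at a time. By (\ref{pushpull}), the factor carrying $x$ contributes $p_*x$, and each factor carrying $\delta$ contributes $p_*\delta=b$.
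\end{proof}

\section{The contact product}
\label{cp}

We recall the definition from \cite[Section 5]{EK2}. Form the fiber product $L_{m+3}(d)\times_IB_n$ using $e_3$ and $f_\star$, and keep the names of the evaluation maps of its factors. For $\alpha,\beta\in\ap$ put
\begin{multline}
\label{bullet}
\alpha\bullet\beta=\sum_{\substack{m,n\geq0\\ d>0}}\frac{2\,T^{m+n}}{m!\,n!}\,
k_*\Bigl(e_1^*\alpha\cup e_2^*\beta\cup\bigcup_{t=4}^{m+3}e_t^*\delta\\
\cup\bigcup_{t=1}^nf_t^*\delta\cap[L_{m+3}(d)\times_IB_n]\Bigr).
\end{multline}
The \emph{contact product} is $\alpha*\beta=\alpha\cup\beta+\alpha\bullet\beta$, extended $\q[[T]]$-bilinearly.

\begin{thm}
\label{main}
For every $\delta\in\ai$ the contact product takes values in $\apt$ and coincides with $\diamond$. It makes $\apt$ a commutative associative ring, whose identity is $1\in A^0(\pp)$.
\end{thm}

\begin{proof}
Define classes on $I$ by
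$$
x_{m,d}=e_{3*}\Bigl(e_1^*\alpha\cup e_2^*\beta\cup\bigcup_{t=4}^{m+3}e_t^*\delta\cap[L_{m+3}(d)]\Bigr).
$$
By (\ref{pushpull}) and the projection formula, the class in parentheses in (\ref{bullet}) pushes forward to $f_\star^*x_{m,d}\cup\bigcup_tf_t^*\delta\cap[B_n]$ on $B_n$. Applying Lemma \ref{covers} and summing over $n$, we get
\begin{equation}
\label{summed}
\alpha\bullet\beta=\exp(2Tb)\cup\sum_{\substack{m\geq0\\ d>0}}\frac{T^m}{m!}\,p_*x_{m,d}.
\end{equation}
Next we erase the markings $m+3,\dots,4$ in turn by Lemma \ref{erase}. At each step the remaining evaluation maps factor through $\varphi$, and $\kappa$ commutes with $\varphi_*$. Hence
$$
x_{m,d}=e_{3*}\bigl(e_1^*\alpha\cup e_2^*\beta\cup\kappa^m\cap[L_3(d)]\bigr).
$$
The morphism $L_3(d)\to M_3(d)$ is birational, and its composite with $v_t$ is $pe_t$. Since $\alpha$ and $\beta$ come from the plane, it follows that
$$
p_*x_{m,d}=v_{3*}\bigl(v_1^*\alpha\cup v_2^*\beta\cup\kappa^m\cap[M_3(d)]\bigr).
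$$
Thus (\ref{summed}) says that $\alpha\bullet\beta=\sum_{d>0}\alpha\diamond_d\beta$. Adding (\ref{zero}) gives $\alpha*\beta=\alpha\diamond\beta$, and Proposition \ref{assoc} gives commutativity and associativity.

Finally let $\alpha=1$. The other evaluation maps in the definition of $x_{m,d}$ factor through the morphism $L_{m+3}(d)\to L_{m+2}(d)$ which forgets the first marking. Its target has smaller dimension, so it sends the fundamental class to zero. Hence $x_{m,d}=0$ and $1*\beta=\beta$.
\end{proof}

\section{The relation among characteristic numbers}
\label{rel}

Formula (\ref{summed}) also leads quickly to the differential equation of \cite[Section 6]{EK2}. Let $h$ and $\hd$ be the classes on $I$ of a line in the plane and of a line in the dual plane, so that $\hd^2=h\hd-h^2$ and $p_*\hd=1$. Take
$$
\delta=y_0+y_1h+y_2h^2+y_3\hd+y_4\hd^2+y_5h^2\hd.
$$
The coefficient of $T^q$ in $\alpha*\beta$ is a homogeneous polynomial of degree $q$ in the $y_i$. We may therefore treat the $y_i$ as indeterminates and set $T=1$. Then $b=y_3+y_4h+y_5h^2$ and $\exp(2b)=E_0+E_1h+E_2h^2$, where
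$$
(E_0,E_1,E_2)=\exp(2y_3)\,(1,\;2y_4,\;2y_4^2+2y_5).
$$

The potential
$$
\calN=\sum_{\substack{m\geq0\\ d>0}}\frac1{m!}\int\bigcup_{t=1}^me_t^*\delta\cap[L_m(d)]
$$
is the generating function of the characteristic numbers \cite[Section 4]{EK1}. Let subscripts denote its derivatives with respect to the $y_i$. The last paragraph of the proof of Theorem \ref{main} shows that $\calN_{0ij}=0$, so (\ref{summed}) becomes
$$
h^i*h^j=h^{i+j}+(E_0+E_1h+E_2h^2)(\calN_{ij2}+\calN_{ij1}h)
\qquad(0\leq i,j\leq2).
$$
Compare the coefficients of $1$ in $(h*h)*h^2=h*(h*h^2)$ and divide by $E_0$. The result is
\begin{multline}
\label{pde}
\calN_{222}=E_0\bigl(\calN_{112}^2-\calN_{111}\calN_{122}\bigr)
+E_1\bigl(\calN_{112}\calN_{122}-\calN_{111}\calN_{222}\bigr)\\
+E_2\bigl(\calN_{122}^2-\calN_{112}\calN_{222}\bigr).
\end{multline}
This is the equation of Ernstr\"om and Kennedy. It contains those of Di~Francesco and Itzykson \cite{DI} (at $y_3=y_5=0$) and of Kontsevich \cite{KM} (at $y_3=y_4=y_5=0$).

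For example, lines contribute $(y_2^2/2+y_5)\exp(y_1)$ to $\calN$. By (\ref{pde}), conics then contribute
$$
\bigl(y_2^2/2+2y_2y_4+2y_4^2+y_5\bigr)\exp(2y_1+2y_3)
$$
to $\calN_{222}$. This gives the classical values $N_2(5,0,0)=1$, $N_2(4,1,0)=2$, $N_2(3,2,0)=4$ and $N_2(3,0,1)=1$.

\end{document}
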